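# Tight Bounds for Minimum Cut from Matrix-Vector Products

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how many matrix-vector products with the adjacency matrix are needed to approximate the minimum cut of an $n$-node weighted graph. For a $(1+\epsilon)$-approximation the answer is $\widetilde\Theta(\min\{n,\epsilon^{-1}\})$. The algorithm uses two rounds of Boolean query vectors and allows arbitrary nonnegative real weights. The lower bound allows real query vectors and unlimited adaptivity. A one-round variant uses $\widetilde O(\epsilon^{-2})$ products, which answers a question of Auza and Lee about non-adaptive connectivity. The algorithms are built on the asymmetric $\ell_1$ sketching that Dwaraknath, Karmarkar and Sidford introduced for effective resistances.

We also prove the first polynomial lower bounds for the edge connectivity of simple graphs in two models: $\widetilde\Omega(n^{1/6})$ Boolean products and $\widetilde\Omega(n^{1/3})$ quantum cut queries. Apers et al. conjectured $\Omega(\sqrt n)$ for the latter, and that conjecture remains open.

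## 1 Introduction

The *minimum cut* $\lambda$ of a weighted, undirected graph is the least total weight of edges leaving a nonempty proper subset of its vertices. We study this quantity when the graph can be accessed only by multiplying its adjacency matrix $\mathbf A$ by vectors. This is the standard access model for implicit matrices in numerical linear algebra, and Sun, Woodruff, Yang and Zhang [SWYZ19] began its study for graph problems. It is also the main tool behind quantum algorithms that query the values of cuts [LSZ21, AL21, AEG+22].

**Definition 1 (Minimum Cut Estimation Problem).** Given query access to a graph $G=(V,E,w)$ and $\epsilon\in(0,1)$, output a number $\widetilde\lambda\approx_\epsilon\lambda$ and a cut of weight at most $(1+\epsilon)\lambda$.

**Definition 2 (Product Queries).** A *product* with $x\in\mathbb R^V$ returns $\mathbf Ax$. It is *Boolean* if $x\in\{0,1\}^V$. An algorithm has $r$ *rounds* if it submits its vectors in $r$ batches, each chosen from the answers to earlier batches. Computation between queries is free.

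**Algorithms.** Any graph can be learned from $n$ products. Auza and Lee [AL21] decide connectivity with $O(\log^4 n)$ adaptive products, and they leave open whether non-adaptive algorithms need many more. Apers, Efron, Gawrychowski, Lee, Mukhopadhyay and Nanongkai [AEG+22] compute the edge connectivity of a simple graph with $\widetilde O(\sqrt n)$ products. For polynomially bounded weights, the Laplacian recovery method of [JLM+23] implicitly gives a $(1+\epsilon)$-approximation from $\widetilde O(\epsilon^{-O(1)})$ adaptive products. The correct dependence on $\epsilon$ was unknown.

**Lower Bounds.** We know of no earlier polynomial lower bound for minimum cut in this model, even for exact computation on weighted graphs. The usual reductions from communication complexity do not help. One product already costs about $n$ bits, and two parties can compute a minimum cut with $\widetilde O(n)$ bits.

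The same gap exists for *quantum cut queries*, which evaluate the cut function in superposition. Here [AEG+22] give an $\widetilde O(\sqrt n)$ algorithm for edge connectivity and list $\Omega(1)$ as the best lower bound. They conjecture that even the minimum degree of a simple graph requires $\Omega(\sqrt n)$ queries.

**Paper Organization.** Section 1.1 states our results and Section 1.2 discusses related work. Section 2 fixes notation, Section 3 gives the algorithms, and Section 4 proves the lower bounds.

### 1.1 Our Results

**Algorithms.** Our main algorithmic result is the following.

**Theorem 1.** For graphs with nonnegative real weights, a two-round algorithm solves the minimum cut estimation problem whp. with $O(\log^5 n+\epsilon^{-1}\log^4 n)$ Boolean products.

One round suffices if we accept a quadratic dependence on $\epsilon^{-1}$.

**Theorem 2.** For graphs with nonnegative real weights, a one-round algorithm solves the minimum cut estimation problem whp. with $O(\log^5 n+\epsilon^{-2}\log^3 n)$ Boolean products. In particular, $O(\log^5 n)$ non-adaptive products decide connectivity.

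**Lower Bounds.** Theorem 1 is optimal up to logarithmic factors, however many rounds are allowed.

**Theorem 3.** Let $m=\min\{n,\epsilon^{-1}\}$ exceed a sufficiently large constant. Any randomized algorithm that outputs $\widetilde\lambda\approx_\epsilon\lambda$ with probability $2/3$ needs $\Omega(m/\log m)$ products. This holds for adaptive real query vectors, and for graphs whose positive real weights are within a factor $O(m)$ of each other.

The complexity is therefore $\widetilde\Theta(\min\{n,\epsilon^{-1}\})$. For exact minimum cut in weighted graphs, learning the whole graph is nearly optimal.

For simple graphs we rule out polylogarithmic algorithms in both models, although we do not reach the exponent $1/2$.

**Theorem 4.** Consider bounded-error algorithms on $n$-node simple graphs.

1. Computing the minimum degree or the edge connectivity takes $\Omega(n^{1/3}/\log n)$ quantum cut queries.
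2. Computing the edge connectivity takes $\Omega(n^{1/6}/\log^2 n)$ Boolean products.

The restriction to Boolean vectors in part 2 matters, since one product with a vector of powers of two reveals a simple graph.

| Method | Graphs | Task | Products | Rounds |
|---|---|---|---|---|
| Learn $\mathbf A$ | weighted | exact | $n$ | 1 |
| [AL21] | weighted | connectivity | $1$ | many |
| [AEG+22] | simple | exact | $\sqrt n$ | many |
| From [JLM+23] | weights in $[1,\mathrm{poly}(n)]$ | $1+\epsilon$ | $\epsilon^{-O(1)}$ | many |
| Theorem 2 | weighted | $1+\epsilon$ | $\epsilon^{-2}$ | 1 |
| Theorem 1 | weighted | $1+\epsilon$ | $\epsilon^{-1}$ | 2 |
| Theorem 3 | weighted | $1+\epsilon$ | at least $\min\{n,\epsilon^{-1}\}$ | any |
| Theorem 4 | simple | exact | at least $n^{1/6}$ (Boolean) | any |

*Table 1. Product complexity of minimum cut. Polylogarithmic factors are omitted.*

### 1.2 Additional Related Work

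**Streaming.** Minimum cut can be approximated in one pass and $\widetilde O(n/\epsilon)$ space. This is known for insertion-only streams [DGL+24] and, by recent work of Liu, Nguyen, Shah and Woodruff [LNSW26], for dynamic streams. Following [ACK+16], these algorithms list candidate cuts and then estimate each one, and we follow the same outline. A streaming sketch may give every vertex pair its own coefficient, whereas a product applies one vector to all rows. Both steps therefore need a different implementation here.

**Matrix-vector lower bounds.** Theorem 3 uses the rotational invariance of Gaussian matrices, a standard method for adaptive products [SER18]. Lower bounds for recovering a diagonal, or another fixed sparsity pattern, appear in [ACD+24]. Quantum lower bounds for linear algebraic problems are known over finite fields [CHL21] and over the reals [Chi26]. Theorem 4 must instead handle integer-valued queries to a matrix with entries in $\{0,1\}$.

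**Comparison to [DKS23].** Dwaraknath, Karmarkar and Sidford write an effective resistance in an expander as an inner product of two *different* vectors. One is sparse and the other has small $\ell_1$ norm. The $\ell_1$ guarantee of CountSketch then gives accuracy $\epsilon$ with $\widetilde O(\epsilon^{-1})$ rows, where a symmetric factorization would need $\widetilde O(\epsilon^{-2})$. Our upper bound applies this idea to near-minimum cuts. It needs no expansion, and the main work is to find a basis in which the cut is sparse. Our lower bounds do not use their techniques.

## 2 Preliminaries

**General notation.** We write $x\approx_\epsilon y$ if $(1-\epsilon)y\le x\le(1+\epsilon)y$. The indicator vector of $S$ is $\mathbf 1_S$, and $[N]=\{1,\dots,N\}$. The notation $\widetilde O(\cdot)$ hides polylogarithmic factors in $n$. An event holds *whp.* if it has probability at least $1-n^{-c}$ for a constant $c$ of our choice. We assume that $n$ exceeds a sufficiently large constant.

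**Graphs.** For disjoint sets $X,Y$, let $w(X,Y)$ be the total weight between them, and let $\mathrm{cut}(S)=w(S,V\setminus S)$. Let $\mathbf L=\mathrm{diag}(\mathbf A\mathbf 1)-\mathbf A$ be the Laplacian. After one extra product with $\mathbf 1$ in the first round, every product with $\mathbf A$ yields the corresponding product with $\mathbf L$. We have

$$(\mathbf L\mathbf 1_S)_v=\begin{cases}w(v,V\setminus S)&v\in S,\\-w(v,S)&v\notin S,\end{cases}\qquad\text{so}\qquad\|\mathbf L\mathbf 1_S\|_1=2\,\mathrm{cut}(S).\tag{1}$$

**Quantum queries.** A quantum query to an integer-valued function adds its value to a register. Inverse and controlled queries are allowed. We use the following consequence of the Bernstein–Vazirani algorithm [BV97], also used in [LSZ21].

**Fact 1.** A vector $b\in\{0,\dots,B\}^N$ can be learned exactly with $O(\log(B+2))$ quantum queries to $X\mapsto\sum_{i\in X}b_i$.

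Indeed, suppose the lowest $j$ bits of every $b_i$ are known and subtract their contribution. Bit $j$ of the remaining sum is the inner product modulo 2 of $\mathbf 1_X$ with the vector of next bits, which Bernstein–Vazirani recovers.

## 3 Algorithmic Results

Section 3.1 outlines the algorithm and Section 3.2 collects the tools it uses. Section 3.3 describes the first round and Section 3.4 the second. Section 3.5 transfers the result to quantum cut queries. We assume $\epsilon\ge 3/n$, since otherwise we learn $\mathbf A$.

### 3.1 Our Approach

**A direct approach: norm sketches.** Since $\mathbf L$ is symmetric,

$$\langle g,\mathbf L\mathbf 1_S\rangle=\langle\mathbf Lg,\mathbf 1_S\rangle.\tag{2}$$

One product therefore supplies a linear measurement of $\mathbf L\mathbf 1_S$ for every $S$ at once. By (1), an $\ell_1$ norm sketch estimates $\mathrm{cut}(S)$, but it needs about $\epsilon^{-2}$ measurements.

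**Our approach: an asymmetric factorization.** Order the vertices, and let the rows of $\mathbf R$ be the indicators of the dyadic intervals of that order. If $S$ is a union of two intervals, then $\mathbf 1_S=\mathbf R^\top\alpha$ for a Boolean vector $\alpha$ with $O(\log n)$ nonzero entries. Hence

$$\mathrm{cut}(S)=\langle\alpha,\mathbf R\mathbf L\mathbf 1_S\rangle,\qquad\frac{\|\alpha\|_1\,\|\mathbf R\mathbf L\mathbf 1_S\|_1}{\mathrm{cut}(S)}=O(\log^2 n).\tag{3}$$

This is the situation exploited in [DKS23], so a sketch of the second factor with $\widetilde O(\epsilon^{-1})$ rows suffices. By (2), each row costs one product. The intervals themselves may have very large cuts, but those values do not appear in (3).

It remains to find an order in which a minimum cut is a union of two intervals. The first round does this by sketching the same vectors $\mathbf L\mathbf 1_S$ at constant accuracy.

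### 3.2 Technical Prerequisites

We use an unsigned form of CountSketch, with the hashing of [CM05].

**Lemma 1.** Let $z\in\mathbb R^M$, $J\subseteq[M]$ and $k\ge\max\{1,8|J|\}$. Let $h:[M]\to[k]$ be uniformly random. For each $i$, with probability at least $3/4$,

$$\Big|\sum_{j:h(j)=h(i)}z_j-z_i\Big|\le\frac{8\|z_{[M]\setminus J}\|_1}{k}.$$

The median over $O(\log n)$ independent hash functions satisfies the same bound whp.

*Proof.* With probability at least $7/8$, no element of $J\setminus\{i\}$ collides with $i$. The other colliding coordinates have expected $\ell_1$ mass at most $\|z_{[M]\setminus J}\|_1/k$. Apply Markov's inequality, and then a Chernoff bound for the median. ∎

**Lemma 2.** Let $\eta\in[1/n,1/2]$ and $n^{-O(\log n)}\le\delta\le1/2$. There is a set of $O(\eta^{-2}\log(1/\delta)\log n)$ non-adaptive Boolean products with the following property. Outside a single event of probability $n^{-c}$, they give an estimate $\widehat c(S)$ for every $S$, and each fixed $S$ has $\widehat c(S)\approx_\eta\mathrm{cut}(S)$ except with probability $\delta$.

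*Proof.* Indyk [Ind06] shows that the median of $|\langle g,y\rangle|$ over $O(\eta^{-2}\log(1/\delta))$ standard Cauchy vectors $g$ is $\approx_{\eta/2}\|y\|_1$ with probability $1-\delta$. Whp. all entries of these vectors are polynomially bounded. Rounding them to multiples of $n^{-2}$ changes each inner product by at most $n^{-2}\|y\|_1$. A rounded vector is a linear combination of $O(\log n)$ Boolean vectors. Take $y=\mathbf L\mathbf 1_S$ and use (1) and (2). ∎

We also use the fractional form of the Nash-Williams–Tutte tree packing theorem, as Karger does in [Kar00].

**Fact 2.** If $\lambda>0$, there is a distribution over spanning trees that contains each edge $e$ with probability at most $2w_e/\lambda$.

### 3.3 Listing Candidate Cuts in One Round

We first sample a neighbor of an arbitrary set, using precision sampling [AKO11, JST11].

**Lemma 3.** There is a set of $O(\log^3 n)$ non-adaptive Boolean products from which one can compute a value $\nu(S)\in(V\setminus S)\cup\{\bot\}$ for every $S$. For each fixed $S$ with $\mathrm{cut}(S)>0$ and each $v\notin S$,

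$$\Pr[\nu(S)\ne\bot]\ge\frac15,\qquad\Pr[\nu(S)=v]\le\frac{3\,w(v,S)}{\mathrm{cut}(S)}+n^{-2}.$$

*Proof.* Let $2^\ell$ be the least power of two that is at least $4n$. Draw independent scalings $s_v\in\{1,2,4,\dots,2^\ell\}$ with $\Pr[s_v\ge2^j]=2^{-j}$ for $0\le j\le \ell$. Then $\Pr[s_v\ge a]\le1/a$ for all $a>0$, and $\Pr[s_v\ge a]\ge1/(2a)$ for $1\le a\le2n$.

Write $C=\mathrm{cut}(S)$, $y=\mathbf L\mathbf 1_S$ and $z_v=s_vy_v$. Let $J=\{v:|z_v|>C\}$. By (1), $\mathbb E|J|\le2$. The norm $\|z_{V\setminus J}\|_1$ is a sum of independent variables in $[0,C]$, and its mean is $O(C\log n)$. By Chernoff bounds, whp. $|J|=O(\log n)$ and $\|z_{V\setminus J}\|_1=O(C\log n)$.

Lemma 1 with $k=O(\log n)$ therefore gives estimates with $|\widehat z_v-z_v|\le C/8$ for all $v$, whp. By (2), each bucket sum can be computed from $\ell+1$ Boolean products, one for each value of the scaling. These products do not depend on $S$. Lemma 2 also gives $\widehat c\approx_{1/50}C$ whp.

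Let $\nu(S)$ be the first $v\notin S$ with $-\widehat z_v\ge\widehat c/2$, or $\bot$ if there is none. Suppose the estimates are accurate. If $\nu(S)=v$, then $s_vw(v,S)\ge C/3$, which has probability at most $3w(v,S)/C$.

Conversely, $\nu(S)\ne\bot$ whenever some $v\notin S$ has $s_vw(v,S)\ge C$. The vertices outside $S$ with $w(v,S)\ge C/(2n)$ carry total weight at least $C/2$. Each meets this condition independently with probability at least $w(v,S)/(2C)$. So one of them does with probability at least $1-e^{-1/4}>0.22$. Accounting for inaccurate estimates gives both claims. ∎

Next we run Borůvka's algorithm on sketches, as in [AGM12]. If every part of a partition samples one neighbor, only a constant number of the samples cross a given minimum cut in expectation. This observation underlies the contractions of [GNT20, AEG+22]. The decoder can try every way of discarding these few samples, at no cost in queries.

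**Lemma 4.** From $O(\log^5 n)$ non-adaptive Boolean products one can compute a list $\mathcal L$ of $n^{O(\log n)}$ cuts that whp. contains a minimum cut.

*Proof.* For each of $\lceil40\ln n\rceil$ phases, prepare $O(\log n)$ independent copies of Lemma 3. Start from the partition into singletons. In each phase, extend every current partition in all of the following ways:

1. Choose one of the copies $\nu$ belonging to this phase.
2. Choose at most 140 parts to ignore.
3. For every other part $C$ with $\nu(C)\ne\bot$, merge $C$ with the part containing $\nu(C)$.

Put every part of every partition so obtained into $\mathcal L$. For partitions with at most 2800 parts, add all unions of parts as well. Omit $\emptyset$ and $V$. Each phase multiplies the number of partitions by $n^{O(1)}$, so $|\mathcal L|=n^{O(\log n)}$.

Fix a minimum cut $S^*$. We follow one branch whose partitions refine $\{S^*,V\setminus S^*\}$. If its current partition has at most 2800 parts, then $S^*\in\mathcal L$. If one of its parts has cut weight zero, that part is a minimum cut in $\mathcal L$. So suppose it has $N>2800$ parts, all with positive cut weight. The partition depends only on earlier phases, so it is independent of this phase's copies.

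For one copy, let $X$ count the parts $C$ for which $\nu(C)$ lies on the opposite side of $S^*$. Let $Y$ count the parts with $\nu(C)\ne\bot$. Every part has cut weight at least $\lambda$, and the weights from the parts to their opposite sides sum to $2\lambda$. Lemma 3 gives $\mathbb EX\le7$, including when $\lambda=0$. It also gives $\mathbb EY\ge N/5$, while $Y\le N$ always. Thus

$$\Pr[X\le140\text{ and }Y\ge N/10]\ge\tfrac19-\tfrac1{20}>\tfrac1{20}.$$

Whp. some copy of the phase has both properties. Follow the first such copy, and ignore the parts counted by $X$. The new partition still refines $\{S^*,V\setminus S^*\}$.

At least $N/10-140\ge N/20$ parts request a merge with another part. Each resulting group of $t\ge2$ parts contains at most $t\le2(t-1)$ requests, so the number of parts drops by at least $N/40$. Hence one of the two stopping conditions is reached within $\lceil40\ln n\rceil$ phases. ∎

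*Proof of Theorem 2.* Alongside Lemma 4, run an independent copy of Lemma 2 with $\eta=\epsilon/3$ and $\delta=n^{-\Theta(\log n)}$. By a union bound, whp. every cut in $\mathcal L$ is estimated within a factor $1\pm\epsilon/3$. Return the smallest estimate and its cut. The cut has weight at most $\frac{1+\epsilon/3}{1-\epsilon/3}\lambda\le(1+\epsilon)\lambda$. The estimate is zero exactly when $\lambda=0$, which decides connectivity. ∎

### 3.4 Estimating the Candidates in a Second Round

A cut *2-respects* a spanning tree if at most two tree edges cross it. The tree need not be a subgraph of $G$. The next lemma implements (3).

**Lemma 5.** Given a tree $\mathcal T$ on $V$, one round of $O(\epsilon^{-1}\log^3 n)$ Boolean products whp. estimates every cut that 2-respects $\mathcal T$ within a factor $1\pm\epsilon/3$.

*Proof.* Root $\mathcal T$ and list the vertices in preorder, so that every subtree is an interval. The side $S$ of a 2-respecting cut that avoids the root is a subtree, a union of two disjoint subtrees, or a difference of two nested subtrees. In each case it is a union of at most two intervals.

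There are $\ell=1+\lceil\log_2n\rceil$ levels of dyadic intervals, and $S$ is a disjoint union of a family $\mathcal I$ of at most $4\ell$ of them. Set $z_I=\langle\mathbf 1_I,\mathbf L\mathbf 1_S\rangle$. Then $\mathrm{cut}(S)=\sum_{I\in\mathcal I}z_I$. The intervals of one level are disjoint, so by (1) the restriction of $z$ to any level has $\ell_1$ norm at most $2\,\mathrm{cut}(S)$.

Hash the intervals of each level into $k=\lceil192\ell/\epsilon\rceil$ buckets, with $O(\log n)$ repetitions. For each bucket, query $\mathbf L\mathbf 1_U$, where $U$ is the union of its intervals. By (2), $\langle\mathbf L\mathbf 1_U,\mathbf 1_S\rangle$ is the sum of $z$ over that bucket.

Lemma 1 with $J=\emptyset$ estimates each $z_I$ within $16\,\mathrm{cut}(S)/k$, whp. Summing over $\mathcal I$ gives error at most $64\ell\,\mathrm{cut}(S)/k\le\epsilon\,\mathrm{cut}(S)/3$. A union bound over the $O(n^2)$ cuts and their intervals finishes the proof. ∎

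*Proof of Theorem 1.* In the first round, compute $\mathcal L$ by Lemma 4. Independently apply Lemma 2 with $\eta=1/50$ and $\delta=n^{-\Theta(\log n)}$, so that whp. all of $\mathcal L$ is estimated accurately. If some estimate is zero, return that cut. Otherwise $\lambda>0$, and we let

$$\mathcal F=\Big\{S\in\mathcal L:\ \widehat c(S)\le\tfrac{51}{49}\min_{S'\in\mathcal L}\widehat c(S')\Big\}.$$

This family contains a minimum cut $S^*$. All its members have weight at most $(51/49)^2\lambda<1.1\lambda$.

By Fact 2, there is a distribution over trees on $V$ under which each cut in $\mathcal F$ is crossed at most $2.2$ times in expectation. This property depends only on the known family $\mathcal F$. We can therefore find such a distribution by linear programming, without further queries.

Every tree crosses $S^*$ at least once, so a sampled tree crosses it three or more times with probability at most $(2.2-1)/2=0.6$. Sample $O(\log n)$ trees. Whp. $S^*$ 2-respects one of them.

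In the second round, apply Lemma 5 to every sampled tree, and return the smallest estimate and its cut. Correctness follows as in Theorem 2. The two rounds use $O(\log^5 n)$ and $O(\epsilon^{-1}\log^4 n)$ products. ∎

### 3.5 Extensions to Quantum Cut Queries

**Corollary 1.** For polynomially bounded integer weights, the minimum cut estimation problem can be solved whp. with $\widetilde O(\epsilon^{-1})$ quantum cut queries.

*Proof.* Theorem 1 uses only the vectors $\mathbf L\mathbf 1_S$. For $X\subseteq V\setminus S$,

$$\sum_{v\in X}w(v,S)=\tfrac12\big(\mathrm{cut}(X)+\mathrm{cut}(S)-\mathrm{cut}(X\cup S)\big).$$

Fact 1 therefore recovers the entries of $\mathbf L\mathbf 1_S$ outside $S$ with $O(\log n)$ queries, as in [LSZ21]. Exchanging $S$ with its complement gives the remaining entries. ∎

## 4 Lower Bounds

Section 4.1 explains the common idea. Section 4.2 proves Theorem 3, and Section 4.3 proves Theorem 4.

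### 4.1 Our Approach

The error in Lemma 5 comes from edges between intervals that share a bucket. Our hard instances make this interference unavoidable. They have $N$ candidate cuts whose weights are given by the diagonal of a matrix, and the edges between the candidates form its random off-diagonal part. An algorithm must find one unusual diagonal entry. A query involving many candidates mixes each diagonal entry with off-diagonal noise.

For weighted graphs the noise can be Gaussian, and a direct computation of relative entropy suffices. For simple graphs the noise must be Boolean, and we proceed in three steps.

1. We hold the noise in a quantum register and view it in the Fourier basis, following [Zha19]. A query then adds a rank-one matrix of angles to this register.
2. We show that a short sum of such matrices cannot have a large diagonal while its off-diagonal part stays hidden in the noise.
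3. We build an operator on the noise register that approximately cancels the effect of the marked entry. It serves as the progress measure in an adversary argument [Amb02].

### 4.2 A Tight Lower Bound for Weighted Graphs

Let $\tau=\sqrt{\ln N}$, and let $\mathbf W$ be an $N\times N$ matrix of independent standard Gaussians. Under $P_0$ we set $\mathbf M=\mathbf W$. Under $P_k$ we set $\mathbf M=\mathbf W+10\tau e_ke_k^\top$.

**Lemma 6.** Suppose an algorithm makes $T$ adaptive queries, each returning $\mathbf Mv$ and $\mathbf M^\top u$ for vectors $u,v$ of its choice. The total variation distance between its transcripts under $P_0$ and under $\frac1N\sum_kP_k$ is at most $\sqrt{50T\ln N/N}$.

*Proof.* Fix the algorithm's randomness. List the scalar measurements of $\mathbf M$ in order and orthonormalize them in the Frobenius inner product, dropping redundant ones. This gives matrices $\mathbf B_1,\mathbf B_2,\dots$, each determined by the earlier answers.

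Given the past, $\langle\mathbf B_j,\mathbf M\rangle$ is Gaussian with variance 1. Its mean is $0$ under $P_0$ and $10\tau(\mathbf B_j)_{kk}$ under $P_k$. By the chain rule, the relative entropy of the transcript under $P_0$ with respect to that under $P_k$ is

$$50\tau^2\,\mathbb E_0\|\Pi(e_ke_k^\top)\|_F^2,$$

where $\Pi$ projects onto the span of the $\mathbf B_j$.

Let $\mathcal U$ and $\mathcal V$ be the spans of the queried vectors $u$ and $v$. Let $\alpha_k$ and $\beta_k$ be the squared lengths of the projections of $e_k$ onto them. The kernel of $\Pi$ is $\mathcal U^\perp\otimes\mathcal V^\perp$, so

$$\|\Pi(e_ke_k^\top)\|_F^2=1-(1-\alpha_k)(1-\beta_k)\le\alpha_k+\beta_k.$$

These bounds sum over $k$ to at most $2T$. The average relative entropy is thus at most $100T\ln N/N$. Convexity and Pinsker's inequality give the claim. ∎

*Proof of Theorem 3.* Let $N=\lfloor m/100\rfloor$ and $D=100N\tau$. Build a graph on vertices $a_1,\dots,a_N,b_1,\dots,b_N$ and a sink $s$, as follows.

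- The edge $a_ib_j$ has weight $4\tau+\mathbf M_{ij}$, with an additional $2D$ if $i=j$.
- The edge $a_is$ has weight $D-\sum_j(4\tau+\mathbf M_{ij})$.
- The edge $b_js$ has weight $D-\sum_i(4\tau+\mathbf M_{ij})$.
- Each of the remaining $n-2N-1$ vertices is joined to $s$ with weight $2D$.

Once $\mathbf M\mathbf 1$ and $\mathbf M^\top\mathbf 1$ are known, a product with the adjacency matrix can be answered by one query of Lemma 6.

With probability $1-o(1)$, all $|\mathbf W_{ij}|\le3\tau$. Then $4\tau+\mathbf M_{ij}\in[\tau,17\tau]$, and every edge from some $a_i$ or $b_j$ to $s$ has weight at least $83N\tau$. In particular, all weights are positive and within a factor $O(N)$ of each other.

A cut that splits a pair $\{a_i,b_i\}$, or separates an extra vertex from $s$, has weight at least $2D$. So does a cut that separates two or more pairs from $s$. A single pair has cut weight $2D-8\tau-2\mathbf M_{ii}<2D$. Hence

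$$\lambda=2D-8\tau-2\max_i\mathbf M_{ii}.$$

This is at least $2D-14\tau$ under $P_0$ and at most $2D-22\tau$ under every $P_k$. Since $\epsilon\le1/(100N)$, the estimate $\widetilde\lambda$ has error at most $2\tau$ and distinguishes the two cases.

An algorithm with $T$ products therefore achieves total variation distance at least $1/3-o(1)$ with $T+1$ queries. Lemma 6 gives $T=\Omega(N/\log N)$. ∎

### 4.3 Polynomial Lower Bounds for Simple Graphs

Both parts of Theorem 4 come from the following problem. Its two variants are analyzed together.

**Definition 3 (Hidden Diagonal Problem).** In the *symmetric* variant, $\mathcal E=\{(i,j)\in[N]^2:i<j\}$ and a query is a matrix $Q=xx^\top$ with $x\in\{0,1\}^N$. In the *bipartite* variant, $\mathcal E=\{(i,j)\in[N]^2:i\ne j\}$ and a query is $Q=uv^\top$ with $u,v\in\{0,1\}^N$. The input is $a\in\{0,1\}^{\mathcal E}$ together with $z\in\{0,e_1,\dots,e_N\}$. A query returns

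$$\sum_{e\in\mathcal E}Q_ea_e+\sum_iQ_{ii}z_i.$$

The task is to decide whether $z=0$.

**Theorem 5.** Both variants require $\Omega(N^{1/3}/\log N)$ quantum queries.

Put $q=N^2+1$ and $\mathbb T=(2\pi/q)\mathbb Z/2\pi\mathbb Z$. We work with $N\times N$ matrices over $\mathbb T$, taken to be symmetric in the symmetric variant. We write such a matrix as a pair $(y,d)$, where $y\in\mathbb T^{\mathcal E}$ is its off-diagonal part and $d\in\mathbb T^N$ is its diagonal.

Let $|\Phi|$ be the least $r$ such that $\Phi$ is a sum of $r$ terms $\theta Q$, with $\theta\in\mathbb T$ and $Q$ a query. This is always finite, and $|Y-Y'|$ is a metric. Let $\mu$ be the product distribution on $\mathbb T^{\mathcal E}$ in which each coordinate equals $t$ with probability $(1+\cos t)/q$.

The first lemma identifies the noise values that we will treat as typical. For $K\subseteq[N]$, define

$$V_K(\Phi)=\sum_{e\in\mathcal E\cap K^2}(1-\cos\Phi_e).$$

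**Lemma 7.** There is a set $B\subseteq\mathbb T^{\mathcal E}$ with $\mu(B)=1-O(N^{-2})$ and the following property. If $y,y'\in B$ and $\Phi\ne0$ has off-diagonal part $y'-y$, then $V_K(\Phi)<112\,|\Phi|\,|K|\ln N$ for every nonempty $K$.

*Proof.* Define

$$S_K(y,\Phi)=\sum_{e\in\mathcal E\cap K^2}\big(\cos y_e-\cos(y_e+\Phi_e)\big).$$

Under $\mu$ we have $\mathbb E\cos(y_e+\phi)=\frac12\cos\phi$, so $\mathbb ES_K=V_K/2$. The term for $e$ has absolute value at most $|1-e^{\mathrm i\Phi_e}|=\sqrt{2(1-\cos\Phi_e)}$. Hoeffding's inequality gives $\Pr[S_K\le0]\le e^{-V_K/16}$.

Let $B$ consist of those $y$ for which $S_K(y,\Phi)>0$ whenever $K\neq\emptyset$, $\Phi\ne0$ and $V_K(\Phi)\ge112|\Phi||K|\ln N$. For $|K|=k$ and $|\Phi|=r$, there are at most $N^k(q4^k)^r\le N^{5kr}$ choices of $K$ and of the restriction of $\Phi$ to $K^2$. Each choice fails with probability at most $N^{-7kr}$. Summing over $k,r\ge1$ gives $\mu(B)=1-O(N^{-2})$.

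Finally, $S_K(y',-\Phi)=-S_K(y,\Phi)$. If the claimed bound failed for some $y,y'\in B$, both quantities would be positive, a contradiction. ∎

The next lemma plays the role of the rank bound for perturbed identity matrices [Alo09]. Our entries are angles, so we use entropy in place of rank.

**Lemma 8.** There is $\kappa=O(\log^3 N)$ such that, whenever $y,y'\in B$ and $\Phi$ has off-diagonal part $y'-y$,

$$\sum_i|e^{\mathrm i\Phi_{ii}}-1|^2\le\kappa|\Phi|^2.$$

*Proof.* Assume $r=|\Phi|\ge1$. Fix $\gamma>0$ such that $K=\{i:|e^{\mathrm i\Phi_{ii}}-1|\ge\gamma\}$ is nonempty. Put $\Lambda=448\,r\ln N$. By Lemma 7 and Markov's inequality, at least half of the indices $i\in K$ satisfy

$$\sum_{j\in K\setminus\{i\}}(1-\cos\Phi_{ij})\le\Lambda.$$

Call these indices *good*.

Let $\xi$ be supported on $K$, with independent Bernoulli coordinates of mean $p=1/(4\Lambda)$. Write $\Phi=\sum_{t\le r}\theta_tu_tv_t^\top$ with Boolean $u_t,v_t$. The vector $\Phi\xi$ is a function of $\Sigma=(\langle v_t,\xi\rangle)_{t\le r}$, which takes at most $(N+1)^r$ values. Since the $\xi_i$ are independent, the mutual informations satisfy

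$$\sum_{i\in K}I(\xi_i;\Sigma)\le H(\Sigma)\le r\ln(N+1).\tag{4}$$

For a good $i$, write $e^{\mathrm i(\Phi\xi)_i}=e^{\mathrm i\Phi_{ii}\xi_i}R_i$, where $R_i$ is independent of $\xi_i$. Then

$$|\mathbb ER_i|^2=\prod_{j\in K\setminus\{i\}}\big(1-2p(1-p)(1-\cos\Phi_{ij})\big)\ge1-2p\Lambda=\tfrac12.$$

So the means of $e^{\mathrm i(\Phi\xi)_i}$ given $\xi_i=0$ and given $\xi_i=1$ differ by at least $\gamma/\sqrt2$. This variable has modulus one and is a function of $\Sigma$. Hence the two conditional laws of $\Sigma$ are at total variation distance at least $\gamma/(2\sqrt2)$.

The law given $\xi_i=1$ is then at distance at least $(1-p)\gamma/(2\sqrt2)\ge\gamma/4$ from the unconditional law. Pinsker's inequality gives $I(\xi_i;\Sigma)\ge p\gamma^2/8$. Together with (4),

$$|K|\gamma^2\le64\Lambda r\ln(N+1)=O(r^2\log^2 N).$$

Thus the $k$-th largest of the numbers $|e^{\mathrm i\Phi_{ii}}-1|^2$ is $O(r^2\log^2 N/k)$. Summing over $k$ proves the lemma. ∎

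Let $\mathcal P=B\times\mathbb T^N$, and define $f:\mathcal P\to\mathbb C^N$ by $f(y,d)=(e^{\mathrm id_k})_{k\in[N]}$. Lemma 8 says that

$$\|f(P)-f(P')\|_2^2\le\kappa|P-P'|^2\qquad\text{for all }P,P'\in\mathcal P.\tag{5}$$

We now extend $f$ to all matrices. The construction is an explicit minimax version of the extension arguments of Kirszbraun and Minty [Min70].

**Lemma 9.** There is a map $g$ from matrices to $\mathbb C^N$ with the following properties.

1. $g=f$ on $\mathcal P$, and $|g_k|\le1$ everywhere.
2. $g_k(y,d)=e^{\mathrm id_k}g_k(y,0)$.
3. If $|Y-Y'|\le1$ and both $Y$ and $Y'$ are within distance $T\ge1$ of a point $P_0\in\mathcal P$, then $\|g(Y)-g(Y')\|_2^2\le56\kappa T$.

*Proof.* For $h\in\mathbb C^N$, set

$$F_Y(h)=\max_{P\in\mathcal P}\Big(\|h-f(P)\|_2^2-8\kappa|Y-P|^2\Big).$$

The function $F_Y(h)-\|h\|_2^2$ is convex. So $F_Y$ has a unique minimizer $g(Y)$, and

$$F_Y(h)\ge F_Y(g(Y))+\|h-g(Y)\|_2^2.\tag{6}$$

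If $Y\in\mathcal P$, then $F_Y(f(Y))=0$ by (5), while $F_Y(h)\ge\|h-f(Y)\|_2^2$. Hence $g(Y)=f(Y)$. Projecting the coordinates of $h$ onto the unit disc increases no distance to any $f(P)$, so $|g_k|\le1$. This proves property 1.

Adding $(0,d)$ is an isometry that permutes $\mathcal P$ and multiplies $f_k$ by $e^{\mathrm id_k}$. Uniqueness of the minimizer gives property 2.

For property 3, let $Z\in\{Y,Y'\}$. By (5),

$$F_Z(f(P_0))\le\max_{r\ge0}\big(\kappa(r+T)^2-8\kappa r^2\big)\le2\kappa T^2.$$

Considering the term $P_0$ in $F_Z(g(Z))$ gives $\|g(Z)-f(P_0)\|_2^2\le10\kappa T^2$.

Now take $h\in\{g(Y),g(Y')\}$. In $F_Z(h)$, a point $P$ at distance $r$ from $Z$ contributes at most

$$20\kappa T^2+2\kappa(r+T)^2-8\kappa r^2\le24\kappa T^2-4\kappa r^2.$$

The point $P_0$ contributes at least $-8\kappa T^2$. Every maximizer therefore has $r\le3T$. Replacing $Z$ by the other of $Y,Y'$ lowers the term of a maximizer by at most $8\kappa(6T+1)\le56\kappa T$. Thus $|F_Y(h)-F_{Y'}(h)|\le56\kappa T$ for both choices of $h$.

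Add (6) for $Y$ at $h=g(Y')$ to (6) for $Y'$ at $h=g(Y)$. This gives $2\|g(Y)-g(Y')\|_2^2\le112\kappa T$. ∎

*Proof of Theorem 5.* Every answer is less than $q$, so at the cost of a factor of two we may assume that the oracle adds its answer modulo $q$. In the Fourier basis of the answer register, a query multiplies $|Q,\theta\rangle$ by $e^{\mathrm i\theta\cdot(\text{answer})}$, where $\theta\in\mathbb T$. Amplify the algorithm to error at most $1/32$, and let it make $T$ queries.

Hold $a$ in a separate register with basis $\mathbb Z_q^{\mathcal E}$, initially in the uniform superposition over $\{0,1\}^{\mathcal E}$. Use the basis

$$|y\rangle=q^{-|\mathcal E|/2}\sum_ae^{\mathrm i\langle y,a\rangle}|a\rangle,\qquad y\in\mathbb T^{\mathcal E}.$$

The squared amplitudes of the initial state in this basis are $\mu(y)$. Replace that state by its normalized projection onto $B$. This changes every output probability by $O(1/N)$, so the error remains at most $1/16$ for each $z$.

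Write $O_0$ for the oracle when $z=0$ and $O_k$ for the oracle when $z=e_k$. With $Q_{\mathcal E}$ denoting the off-diagonal part of $Q$,

$$O_0|Q,\theta,y\rangle=|Q,\theta,y+\theta Q_{\mathcal E}\rangle,\qquad O_k|Q,\theta,y\rangle=e^{\mathrm i\theta Q_{kk}}|Q,\theta,y+\theta Q_{\mathcal E}\rangle.$$

Let $\psi_0^t$ and $\psi_k^t$ be the corresponding joint states after $t$ queries. Let $H_k$ multiply $|y\rangle$ by $g_k(y,0)$, and define

$$\Gamma_t=\frac1N\sum_{k=1}^N\langle\psi_0^t,H_k\psi_k^t\rangle.$$

Each $H_k$ has norm at most one and commutes with all of the algorithm's own operations. Since $g_k(y,0)=1$ for $y\in B$, we have $\Gamma_0=1$.

Let $\Pi$ be the projector onto the output "$z=0$". At the end,

$$|\langle\psi_0^T,H_k\psi_k^T\rangle|\le\|\Pi\psi_k^T\|+\|(I-\Pi)\psi_0^T\|\le\tfrac12,$$

so $|\Gamma_T|\le1/2$.

It remains to bound the effect of one query. By property 2, the operator $\Delta_k=O_0^\dagger H_kO_k-H_k$ is diagonal. Its entry at $(Q,\theta,y)$ is

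$$g_k(Y+\theta Q)-g_k(Y),\qquad\text{where }Y=(y,0).$$

After $t<T$ queries, every $y$ in the support has the form $y_0+\Phi_{\mathcal E}$ with $y_0\in B$ and $|\Phi|\le t$. Both $Y$ and $Y+\theta Q$ are then within distance $T$ of $(y_0,-\mathrm{diag}\,\Phi)\in\mathcal P$. Property 3 gives $\sum_k\|\Delta_k^\dagger\psi_0^t\|^2\le56\kappa T$, where the state is taken just before the next query. By Cauchy–Schwarz,

$$|\Gamma_{t+1}-\Gamma_t|\le\frac1N\sum_k\|\Delta_k^\dagger\psi_0^t\|\le\sqrt{56\kappa T/N}.$$

Summing over $t$ gives $T^3\ge N/(224\kappa)$, which proves the theorem. ∎

*Proof of Theorem 4, part 1.* Take a symmetric instance with $N=\lfloor(n-1)/5\rfloor$, and let $D=4N$. Place the graph $a$ on $[N]$, and add a clique $U$ on the other $n-N\ge D+1$ vertices. Join each $i\in[N]$ to the first

$$b_i=D-2z_i-\deg_a(i)$$

vertices of $U$. Note that $3N-1\le b_i\le D$.

Vertex $i$ has degree $D-2z_i$. Every cut that splits $U$ has at least $D$ edges, and so does every cut that separates two or more vertices of $[N]$ from $U$. The minimum degree and the edge connectivity therefore both equal $D$ if $z=0$, and $D-2$ otherwise.

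For $X\subseteq[N]$, we have $\mathrm{cut}(X)=D|X|-2A(X)$, where $A(X)$ is the answer to the query $\mathbf 1_X\mathbf 1_X^\top$. Also,

$$\sum_{i\in X}b_i=\tfrac12\big(\mathrm{cut}(X)+\mathrm{cut}([N])-\mathrm{cut}([N]\setminus X)\big).$$

By Fact 1 we can learn $b$ with $O(\log N)$ queries at the start. All edges touching $U$ are then known, so $\mathrm{cut}(S)$ is determined by $S$ and $A(S\cap[N])$.

An algorithm with $T$ quantum cut queries thus solves the hidden diagonal problem with $O(T+\log N)$ queries. Theorem 5 gives the bound. ∎

*Proof of Theorem 4, part 2.* Take a bipartite instance with the largest $N$ such that $(N+1)(4N+2)\le n$. Let $\mathbf M\in\{0,1\}^{N\times N}$ have off-diagonal part $a$ and diagonal $z$.

Create cliques $C_1,\dots,C_N$ of size $4N+2$, and a clique $U$ on the remaining vertices. Choose two vertices $p_i,q_i\in C_i$ and delete the edge between them. Then add the following edges.

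- Join $p_i$ to $q_j$ whenever $\mathbf M_{ij}=1$, including when $i=j$.
- Join $p_i$ to the first $2N-(\mathbf M\mathbf 1)_i$ vertices of $U$.
- Join $q_j$ to the first $2N-(\mathbf M^\top\mathbf 1)_j$ vertices of $U$.

A cut that splits $U$ or some $C_i$ has at least $4N$ edges. Each $C_i$ sends at least $2N$ edges to $U$, so separating two or more of them from $U$ also costs at least $4N$. Finally, $\mathrm{cut}(C_i)=4N-2z_i$. The edge connectivity therefore reveals whether $z=0$.

Given $\mathbf M\mathbf 1$ and $\mathbf M^\top\mathbf 1$, a Boolean product with this graph is determined by one Boolean product with $\mathbf M$ and one with $\mathbf M^\top$. The subset sums of these vectors are answers to bipartite queries. By Fact 1, each vector costs $O(\log N)$ quantum queries.

An algorithm with $T$ products thus solves the hidden diagonal problem with $O((T+1)\log N)$ queries. Since $N=\Theta(\sqrt n)$, Theorem 5 gives $T=\Omega(n^{1/6}/\log^2 n)$. ∎

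## 5 Conclusion

Approximating a weighted minimum cut takes $\widetilde\Theta(\min\{n,\epsilon^{-1}\})$ matrix-vector products, and two rounds achieve this bound. The linear dependence on $\epsilon^{-1}$ comes from writing a cut as the inner product of a sparse vector with a vector of small $\ell_1$ norm. The matching lower bound shows that no choice of queries avoids the resulting interference between candidate cuts.

Two questions remain. The first is whether one round of $\widetilde O(\epsilon^{-1})$ products suffices. The second is whether the $\widetilde O(\sqrt n)$ algorithms of [AEG+22] for simple graphs are optimal. For quantum cut queries, our only polynomial loss is the factor $T$ in property 3 of Lemma 9. Replacing it by a polylogarithmic factor would prove their conjecture up to logarithms.

## References

- **[ACD+24]** N. Amsel, T. Chen, F. Duman Keles, D. Halikias, C. Musco, C. Musco. Fixed-sparsity matrix approximation from matrix-vector products. arXiv, 2024.
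- **[ACK+16]** A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. Woodruff, Q. Zhang. On sketching quadratic forms. ITCS 2016.
- **[AEG+22]** S. Apers, Y. Efron, P. Gawrychowski, T. Lee, S. Mukhopadhyay, D. Nanongkai. Cut query algorithms with star contraction. FOCS 2022.
- **[AGM12]** K. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[AKO11]** A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.
- **[AL21]** A. Auza, T. Lee. On the query complexity of connectivity with global queries. arXiv:2109.02115.
- **[Alo09]** N. Alon. Perturbed identity matrices have high rank: proof and applications. Combin. Probab. Comput., 2009.
- **[Amb02]** A. Ambainis. Quantum lower bounds by quantum arguments. JCSS, 2002.
- **[BV97]** E. Bernstein, U. Vazirani. Quantum complexity theory. SIAM J. Comput., 1997.
- **[Chi26]** A. Childs. Quantum lower bounds for convex optimization and real matrix-vector query problems. arXiv:2609.05679.
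- **[CHL21]** A. Childs, S.-H. Hung, T. Li. Quantum query complexity with matrix-vector products. ICALP 2021.
- **[CM05]** G. Cormode, S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. J. Algorithms, 2005.
- **[DGL+24]** M. Ding, A. Garces, J. Li, H. Lin, J. Nelson, V. Shah, D. Woodruff. Space complexity of minimum cut problems in single-pass streams. arXiv:2412.01143.
- **[DKS23]** R. Dwaraknath, I. Karmarkar, A. Sidford. Towards optimal effective resistance estimation. arXiv, 2023.
- **[GNT20]** M. Ghaffari, K. Nowicki, M. Thorup. Faster algorithms for edge connectivity via random 2-out contractions. SODA 2020.
- **[Ind06]** P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. JACM, 2006.
- **[JLM+23]** A. Jambulapati, J. Li, C. Musco, K. Shiragur, A. Sidford, K. Tian. Structured semidefinite programming for recovering structured preconditioners. arXiv:2310.18265.
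- **[JST11]** H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
- **[Kar00]** D. Karger. Minimum cuts in near-linear time. JACM, 2000.
- **[LNSW26]** Y. P. Liu, H.-A. Nguyen, V. Shah, D. Woodruff. A nearly optimal min-cut algorithm for dynamic streams. arXiv:2610.34097.
- **[LSZ21]** T. Lee, M. Santha, S. Zhang. Quantum algorithms for graph problems with cut queries. SODA 2021.
- **[Min70]** G. Minty. On the extension of Lipschitz, Lipschitz–Hölder continuous, and monotone functions. Bull. AMS, 1970.
- **[SER18]** M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. STOC 2018.
- **[SWYZ19]** X. Sun, D. Woodruff, G. Yang, J. Zhang. Querying a matrix through matrix-vector products. ICALP 2019.
- **[Zha19]** M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.
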